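\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\DeclareMathOperator{\ED}{EDdeg}
\DeclareMathOperator{\GED}{gEDdeg}
\DeclareMathOperator{\DED}{EDdefect}
\DeclareMathOperator{\Eu}{Eu}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\eps}{\varepsilon}

\title[Duality and sharp bounds for the ED defect]{Duality and sharp bounds for the defect of Euclidean distance degree}
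\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The defect of the Euclidean distance (ED) degree counts the critical points that are lost when a generic metric is specialized to a given one. Maxim, Rodriguez and Wang expressed the defect of a projective variety as a signed sum over strata. We show that this sum comes from an effective cycle which is invariant under projective duality, and we extend the formula to all affine varieties. We compute the cycle for determinantal varieties of every rank. The case of corank one proves the duality conjecture of Ottaviani, Spaenlehauer and Sturmfels. We also prove the conjecture of Kozhasov, Muniz, Qi and Sodomaco that the Frobenius inner product maximizes the defect of every Segre--Veronese variety, and we find all the maximizers.
\end{abstract}

\maketitle

\section{Introduction}

The number of critical points in a nearest point problem depends on the metric as well as on the variety. This paper is about the dependence on the metric.

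\begin{definition}
Let $Y\subset\cc^n$ be an irreducible closed subvariety and let $q$ be a nondegenerate quadratic form. The \emph{ED degree} $\ED_q(Y)$ is the number of critical points of $x\mapsto q(x-u)$ on $Y_{\reg}$, for general $u$. Its value for $q_\bfw=\sum w_ix_i^2$, with $\bfw$ general, is the \emph{generic ED degree} $\GED(Y)$. The \emph{defect} is
\[\DED_q(Y)\coloneqq\GED(Y)-\ED_q(Y).\]
For a projective variety $X\subset\pp^n$, these symbols refer to the affine cone $C(X)\subset\cc^{n+1}$. We extend all invariants additively to reducible varieties.
\end{definition}

The ED degree was introduced in \cite{DHOST}; the form $q=\sum x_i^2$ gives the \emph{unit} ED degree. It has the following description in terms of the local Euler obstruction $\Eu$. See \cite{MRWa} for the affine case, \cite[Theorem 1.3]{MRWp} for the projective case, and \cite[Theorem 8.1]{AH} for smooth projective varieties.

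\begin{theorem}\label{euler}
For $Y\subset\cc^n$ and a general sphere $S=\{q(x-u)=c\}$,
\begin{equation}\label{eu-aff}
\ED_q(Y)=(-1)^{\dim Y}\chi(\Eu_Y|_{\cc^n\setminus S}).
\end{equation}
For $X\subset\pp^n$, the isotropic quadric $Q=\{q=0\}$ and a general hyperplane $H$,
\begin{equation}\label{eu-proj}
\ED_q(X)=(-1)^{\dim X}\chi(\Eu_X|_{\pp^n\setminus(Q\cup H)}).
\end{equation}
\end{theorem}

For a smooth projective $X\not\subset Q$, Maxim, Rodriguez and Wang \cite{MRW} deduced that
\begin{equation}\label{old}
\DED_q(X)=\sum_V(-1)^{\operatorname{codim}_{X\cap Q}V}\,\alpha_V\cdot\GED(\bar V).
\end{equation}
Here $V$ runs over the singular strata of $X\cap Q$, and $\alpha_V$ is computed from Milnor fibers and complex links. They recently extended \eqref{old}, together with its version for general linear sections, to singular projective varieties \cite{MRWs}. A different formula, in terms of Segre classes, is due to Aluffi and Harris \cite{AH}.

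We give a new construction of the right-hand side of \eqref{old}. It reveals a symmetry between a variety and its dual, and it lets us compute the coefficients without Milnor fibers.

\begin{notation}\label{not}
Let $q$ be a nondegenerate quadratic form on $E=\cc^{n+1}$, with bilinear form $\langle\ ,\ \rangle$. For an irreducible closed subvariety $X\subset\pp^n$, let
\[\Lambda_X=\overline{\{(x,y)\in E\times E\mid x\in C(X)_{\reg},\ y\perp T_xC(X)\}}\]
be the conormal variety of its cone. We use $q$ to regard the dual variety $X^\vee$ as a subvariety of $\pp^n$. Set
\[\Sigma(X)=\{[x]\in\pp^n\mid (x,x)\in\Lambda_X\}\subset X\cap Q.\]
If $X\not\subset Q$ is smooth, this is the singular locus of the scheme $X\cap Q$. Finally, $\varphi_Q(\Eu_X)$ is the vanishing cycle function. Its value at $x\in X\cap Q$ is $\chi(\Eu_X|_{F_x})-\Eu_X(x)$, where $F_x\subset X$ is the Milnor fiber of a local equation of $Q$.
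\end{notation}

\begin{theorem}[\textnormal{Main Result}]\label{main}
For every irreducible closed subvariety $X\subset\pp^n$ there is an effective cycle $D_q(X)=\sum m_V\,V$, not necessarily of pure dimension, whose support is exactly $\Sigma(X)$ and which has the following properties.
\begin{enumerate}
\item[(a)] If $L\subset\pp^n$ is a general linear subspace and $A\subset E$ is a general affine subspace, both of codimension $s\geq0$, then
\[\DED_q(X\cap L)=\DED_q(C(X)\cap A)=\sum m_V\cdot\GED(V\cap L).\]
\item[(b)] If $X\neq\pp^n$, then $D_q(X^\vee)=D_q(X)$.
\item[(c)] $(-1)^{\dim X-1}\varphi_Q(\Eu_X)=\sum(-1)^{\dim V}m_V\cdot\Eu_V$.
\end{enumerate}
\end{theorem}

\begin{remark}
We call $D_q(X)$ the \emph{defect cycle}. By (c), its multiplicities are the nonzero signed coefficients in \eqref{old}. So for $X\not\subset Q$, the formula for $X\cap L$ in (a) is that of \cite{MRW,MRWs}. Part (c) is an application of a theorem of Massey \cite{Ma}, from which one can also read off the signs and the support of those coefficients. The main new points are (b) and the statement on affine sections.
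\end{remark}

Generic ED degrees are positive, so the case $s=0$ shows that the sufficient condition of \cite[Theorem 5.4]{DHOST} is also necessary.

\begin{corollary}[\textnormal{Vanishing of the defect}]
$\DED_q(X)=0$ if and only if $\Sigma(X)=\emptyset$.
\end{corollary}

The varieties $X$ and $X^\vee$ have the same ED degree \cite[Theorem 5.2]{DHOST}. Their linear sections are not dual to each other, and usually have different ED degrees. Nevertheless, (a) and (b) give the following.

\begin{corollary}[\textnormal{Duality for linear sections}]
For $X\neq\pp^n$ and a general linear subspace $L$ of any dimension,
\[\DED_q(X\cap L)=\DED_q(X^\vee\cap L).\]
\end{corollary}

There is also a formula without any homogeneity assumption. Let $L_i$ be a general linear subspace of codimension $i$. Then $\delta_i(V)=\GED(V\cap L_i)-\GED(V\cap L_{i+1})\geq 0$ are the polar degrees of $V$, see \cite[Sections 5 and 6]{DHOST}.

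\begin{theorem}[\textnormal{Affine varieties}]\label{affine}
Let $Y\subset\cc^n$ be an irreducible closed subvariety, and let $\tilde q$ be the homogenized equation of a general sphere for $q$. Extend $\Eu_Y$ by zero to $\pp^n$, and write
\[(-1)^{\dim Y}\Eu_Y=\sum(-1)^{\dim Y_i}a_i\cdot\Eu_{Y_i}\]
with $Y_i\subset\pp^n$ closed and irreducible. Then the cycle $\sum m_V\,V\coloneqq\sum a_iD_{\tilde q}(Y_i)$ is effective, it lies in the isotropic quadric at infinity, and
\[\DED_q(Y)=\sum m_V\cdot\big(\delta_0(V)+\delta_2(V)+\delta_4(V)+\cdots\big).\]
\end{theorem}

Formula \eqref{old} was motivated by the duality conjecture of Ottaviani, Spaenlehauer and Sturmfels \cite[(3.5)]{OSS}. It predicts the defect of general linear and affine sections of the variety of matrices of corank one. Linear sections in rank one were treated in \cite{MRW}, and higher rank is named as a motivation in \cite{MRWs}. We settle all ranks.

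\begin{theorem}[\textnormal{Determinantal varieties}]\label{det}
Let $1\leq r<m\leq p$. Let $M_r$ be the projective variety of $m\times p$ matrices of rank at most $r$, and let $q(x)=\operatorname{tr}(xx^T)$. Let $Z_k$ be the closure of $\{[x]\mid \operatorname{rank}x=k,\ xx^T=0,\ x^Tx=0\}$. Then
\[D_q(M_r)=\sum_{k=1}^{\min(r,m-r)}\binom{m-2k}{r-k}\,Z_k.\]
Hence, for $L$ and $A$ as in Theorem \ref{main},
\[\DED_q(M_r\cap L)=\DED_q(C(M_r)\cap A)=\sum_k\binom{m-2k}{r-k}\GED(Z_k\cap L).\]
\end{theorem}

For $r=m-1$ the sum is $\GED(Z_1\cap L)$, which is the conjecture of \cite{OSS}.

Our last result is a sharp upper bound on the defect. Fix positive integers $n_1,\dots,n_k$ and $d_1,\dots,d_k$. The Segre--Veronese variety is the image of $\pp^{n_1}\times\cdots\times\pp^{n_k}$ under $\nu(x)=x_1^{d_1}\otimes\cdots\otimes x_k^{d_k}$. The Frobenius (or Bombieri--Weyl) form satisfies $q_F(\nu(x))=\prod(x_i^Tx_i)^{d_i}$.

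\begin{theorem}[\textnormal{Maximal defect for rank one tensors}]\label{tensor}
Let $X$ be a Segre--Veronese variety, and let $q$ be a positive definite quadratic form on $\bigotimes_i S^{d_i}\mathbb{R}^{n_i+1}$. Then
\[\DED_q(X)\leq\DED_{q_F}(X),\]
that is, $\ED_q(X)\geq\ED_{q_F}(X)$. Equality holds if and only if $q(\nu(x))=\prod q_i(x_i)^{d_i}$ for some positive definite quadratic forms $q_i$.
\end{theorem}

The inequality was conjectured by Kozhasov, Muniz, Qi and Sodomaco \cite[Conjecture 3.9]{KMQS}. They proved it for $q$ near $q_F$, and for matrices, symmetric matrices, binary forms and ternary cubics.

Theorem \ref{main} is proved in Section \ref{sec:main} by degenerating $\Lambda_X$ to a sum of conormal varieties. Limits of this kind go back to Ginsburg \cite{Gi}, and were applied to optimization in \cite{MRWm}. Theorem \ref{det} is proved in Section \ref{sec:det} by computing the degeneration explicitly. Section \ref{sec:tensor} contains the proof of Theorem \ref{tensor} and can be read independently. Examples are given in Section \ref{sec:ex}.

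\section{Computation of ED defect via degeneration}\label{sec:main}

The variety $\Lambda_X$ is irreducible of dimension $n+1$. It is stable under scaling $x$ and $y$ separately, and $\langle x,y\rangle=0$ on it. By biduality, exchanging $x$ and $y$ turns $\Lambda_X$ into $\Lambda_{X^\vee}$. By definition, $\ED_q(X)$ is the degree of
\[\sigma:\Lambda_X\to E,\qquad (x,y)\mapsto x+y,\]
where a map which is not dominant has degree zero. Changing $q$ changes $\Lambda_X$ by a linear automorphism of the second factor. So the degree of the cone $\Lambda_X\subset E\times E$ does not depend on $q$. The next lemma is a form of \cite[Theorem 5.4]{DHOST}.

\begin{lemma}\label{deg}
If $Q$ is transversal to the strata of a Whitney stratification of $X$, then $\Sigma(X)=\emptyset$ and $\ED_q(X)=\deg\Lambda_X$. In particular, $\GED(X)=\deg\Lambda_X$.
\end{lemma}

\begin{proof}
By Whitney's condition (a), $Q$ is tangent at each point of $\Sigma(X)$ to the stratum through that point. So $\Sigma(X)=\emptyset$. Then the cone $\Lambda_X$ meets $\{x+y=0\}$ only at the origin, and the linear projection $\sigma$ has degree $\deg\Lambda_X$. The forms $x_i^2$ have no common zero in $\pp^n$, so by Bertini's theorem this applies to $q_\bfw$ for general $\bfw$.
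\end{proof}

Use coordinates $(\xi,u,t)$ on $E\times E\times\cc$, and define
\[\cF=\overline{\{(tx,\ x+y,\ t)\mid (x,y)\in\Lambda_X,\ t\neq0\}}.\]
This variety is irreducible and flat over $\cc$. We write $\cF_t\subset E\times E$ for its scheme-theoretic fibers, and we put $\Lambda_0=\{0\}\times E$.

\begin{proposition}\label{limit}
There are irreducible subvarieties $V\subset\pp^n$ with union $\Sigma(X)$, and integers $m_V>0$, such that
\begin{equation}\label{F0}
[\cF_0]=\ED_q(X)\cdot\Lambda_0+\sum m_V\cdot\Lambda_V.
\end{equation}
\end{proposition}

\begin{proof}
Since $\Lambda_X$ is a cone, $\cF$ is also the closure of the set of points $(x,(x+y)/t,t)$. Its coordinate ring is therefore the extended Rees algebra of the subscheme $\sigma^{-1}(0)\subset\Lambda_X$, and $\cF_0$ is the normal cone of this subscheme, see \cite[Chapter 5]{Fu}. In particular, $\cF_0$ has pure dimension $n+1$, and its projection to the $\xi$-space is the cone over $\Sigma(X)$.

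In orthonormal coordinates, let $\omega=\sum d\xi_i\wedge du_i$. The form $\sum dx_i\wedge dy_i$ vanishes on $\Lambda_X$, so $\omega$ vanishes on $\cF_t$ for $t\ne0$. Hence $\omega\wedge dt=0$ on $\cF$. On the normalization of $\cF$, near a general point of a component of $\{t=0\}$, we have $t=z^e$ for a local coordinate $z$. Then $\omega\wedge dz=0$, so $\omega$ vanishes on $\{z=0\}$. Thus every component of $\cF_0$ is Lagrangian.

The variety $\cF$ is stable under $(\xi,u,t)\mapsto(a\xi,bu,at/b)$. So the components of $\cF_0$ are stable under scaling $\xi$ and $u$ separately. An irreducible Lagrangian subvariety which is stable under scaling $u$ is the conormal variety of its projection to the $\xi$-space. Here this projection is a cone. Hence each component is $\Lambda_0$ or some $\Lambda_V$, and the union of these $V$ is $\Sigma(X)$.

Over a small ball around a general $u$, the variety $\Lambda_X$ is a disjoint union of $\ED_q(X)$ graphs $x=x_j(u)$. Over this ball, $\cF$ is the union of the manifolds $\xi=t\,x_j(u)$. Each of them meets $\{t=0\}$ transversally along $\Lambda_0$. This gives the coefficient of $\Lambda_0$.
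\end{proof}

We define $D_q(X)\coloneqq\sum m_V\,V$. The next proposition compares affine and linear sections.

\begin{proposition}\label{section}
Let $\ell\in E$ be general, let $H=\{\langle\ell,x\rangle=0\}\subset\pp^n$, and let $Y=C(X)\cap\{\langle\ell,x\rangle=1\}$. Then $\DED_q(Y)=\DED_q(X\cap H)$.
\end{proposition}

\begin{proof}
Consider the map
\[\pi:\Lambda_X\times\cc\to E\times\cc,\qquad(x,y,c)\mapsto(x+y+c\ell,\ \langle\ell,x\rangle).\]
The normal space of $Y$ at a smooth point is the direct sum of $\cc\ell$ and the normal space of $C(X)$. Since $\pi$ is homogeneous, it follows that $\deg\pi=\ED_q(Y)$.

We claim that $\pi$ is proper over a neighborhood of $(u,0)$ for general $u$. Otherwise there is a sequence $(x_j,y_j,c_j)$ tending to infinity whose image tends to $(u,0)$. We pass to subsequences freely.

Suppose that $c_j\to c\in\cc$. Then $t_j=1/\|x_j\|\to0$, for a Hermitian norm. The points $(t_jx_j,x_j+y_j,t_j)\in\cF$ converge to $(\xi,u-c\ell,0)$, with $\xi\neq0$ and $\langle\ell,\xi\rangle=0$. The pairs $([\xi],u')$ with $(\xi,u')\in\cF_0$ form a variety of dimension at most $n$. As $\ell$ is general, those with $\langle\ell,\xi\rangle=0$ form one of dimension at most $n-1$. The corresponding lines $u'+\cc\ell$ therefore miss a general $u\in E$, a contradiction.

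Suppose that $c_j\to\infty$. Then $\sigma(-x_j/c_j,-y_j/c_j)\to\ell$. The map $\sigma$ is proper over a neighborhood of the general point $\ell$. In the limit we get $(x,y)\in\Lambda_X$ with $x+y=\ell$ and $q(x)=\langle\ell,x\rangle=0$. But the locus $\{q(x)=0\}\subset\Lambda_X$ does not dominate $E$. Indeed, it has dimension at most $n$ if $X\not\subset Q$, and it is mapped into $C(X^\vee)$ if $X\subset Q$. This proves the claim.

So $\pi$ is finite over a neighborhood of $(u,0)$. By the projection formula, $\deg\pi$ equals the degree over $E\times\{0\}$ of the divisor $\{\langle\ell,x\rangle=0\}\times\cc$. By Bertini's theorem, the divisor of $\langle\ell,x\rangle$ on $\Lambda_X$ is $\Lambda'+R$. Here $\Lambda'$ is the reduced closure of the part lying over $X_{\reg}\cap H$, and $R$ is supported in $\{x=0\}$.

The map $(x,y,c)\mapsto(x,y+c\ell)$ is birational from $\Lambda'\times\cc$ to $\Lambda_{X\cap H}$. So $\Lambda'$ contributes $\ED_q(X\cap H)$. The components of $R$ are hypersurface cones in $\{0\}\times E$. They lie in $\Lambda_X$, so they do not contain the general point $(0,\ell)$. Hence $R$ contributes $\deg R$, and
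\[\ED_q(Y)=\ED_q(X\cap H)+\deg R.\]
For fixed $H$, the number $\deg R$ does not depend on $q$. Subtracting this identity from the same identity for $q_\bfw$ proves the proposition.
\end{proof}

We recall Massey's theorem \cite[Theorem 2.10]{Ma}, stated for constructible functions. Let $W\subset E$ be an irreducible closed subvariety, let $f$ be a nonconstant polynomial on $E$, and write
\[(-1)^{\dim W-1}\varphi_f(\Eu_W)=\sum(-1)^{\dim S}c_S\cdot\Eu_S.\]
Blow up the conormal variety $T^*_WE$ along the graph of $df$, and view the exceptional divisor as a cycle in $\pp(T^*E)$. Then its part over $\{f=0\}$ is $\sum c_S\,\pp(T^*_SE)$.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{limit}, $D_q(X)$ is effective with support $\Sigma(X)$.

(b) By biduality, the family attached to $X^\vee$ is the closure of the set of points $(ty,x+y,t)$ with $(x,y)\in\Lambda_X$. This is the image of $\cF$ under the automorphism
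\[(\xi,u,t)\mapsto(tu-\xi,\ u,\ t).\]
At $t=0$ this automorphism is $\xi\mapsto-\xi$, which preserves each term of \eqref{F0}.

(c) Apply Massey's theorem to $W=C(X)$ and $f=-q/2$. The graph of $df$ is $\{x+y=0\}$. So the exceptional divisor is the projectivization in $u$ of the normal cone $\cF_0$, and it lies over $\{f=0\}$. Away from the origin we obtain
\[(-1)^{\dim X}\varphi_f(\Eu_{C(X)})=\sum(-1)^{\dim V+1}m_V\cdot\Eu_{C(V)}.\]
Euler obstructions and vanishing cycles commute with pullback by the smooth map $E\setminus\{0\}\to\pp^n$, and $\varphi_f$ does not change when $f$ is multiplied by a unit. This gives (c).

(a) The fibers $\cF_t$ form a flat family of cones, and they are linearly isomorphic to $\Lambda_X$ for $t\neq0$. Taking degrees in \eqref{F0} and using Lemma \ref{deg}, we get
\begin{equation}\label{s0}
\GED(X)=\ED_q(X)+\sum m_V\cdot\GED(V).
\end{equation}
Euler obstructions and vanishing cycles also commute with restriction to a general hyperplane; for the latter see \cite[Lemma 4.3.4]{Sch}. The functions $\Eu_V$ are linearly independent, so (c) gives $D_q(X\cap L)=\sum m_V\,(V\cap L)$. Now apply \eqref{s0} to $X\cap L$. Finally, a general affine subspace of codimension $s\geq1$ is the intersection of a general vector subspace of codimension $s-1$ with $\{\langle\ell,x\rangle=1\}$. The remaining equality follows by applying Proposition \ref{section} to the components of $X\cap L_{s-1}$.
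\end{proof}

\begin{proof}[Proof of Theorem \ref{affine}]
Let $z$ be a local equation of the hyperplane at infinity. By \cite[Theorem 3.2]{Gi}, if a constructible function on $\cc^n$ has characteristic cycle $T$, then its extension by zero has characteristic cycle $\lim_{s\to0}(T+s\,d\log z)$. For $T=T^*_Y\cc^n$ this limit is $\sum a_i\,T^*_{Y_i}\pp^n$. A limit of effective cycles is effective, so $a_i\geq0$. Hence $\sum m_V\,V$ is effective. A general sphere is transversal in $\cc^n$ to the strata of $Y$, so this cycle lies at infinity.

Apply \eqref{eu-proj} to the sections of $Y_i$ by a general flag $\pp^n=L_0\supset L_1\supset\cdots$. By additivity of the Euler characteristic,
\[(-1)^{\dim Y_i}\chi(\Eu_{Y_i}|_{\{\tilde q\neq0\}})=\sum_{s\geq0}(-1)^s\ED_{\tilde q}(Y_i\cap L_s).\]
Together with \eqref{eu-aff}, this gives
\[\ED_q(Y)=\sum_ia_i\sum_{s\geq0}(-1)^s\ED_{\tilde q}(Y_i\cap L_s).\]
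The same identity holds for $q_\bfw$. In that case $\tilde q_\bfw$ is a general member of the base point free system spanned by the monomials $x_j^2$ and $x_0x_j$, $0\leq j\leq n$. So by Lemma \ref{deg}, all the terms are generic ED degrees. Subtracting and using Theorem \ref{main}(a), we obtain
\[\DED_q(Y)=\sum_Vm_V\sum_{s\geq0}(-1)^s\GED(V\cap L_s).\]
The inner sum is $\delta_0(V)+\delta_2(V)+\cdots$.
\end{proof}

\section{Computation of the defect cycle of determinantal varieties}\label{sec:det}

In this section $E=\cc^{m\times p}$. We compute $\cF$ near a matrix $u$ for which $uu^T$ has $k$ double eigenvalues.

\begin{proof}[Proof of Theorem \ref{det}]
Every $(x,y)\in\Lambda_{M_r}$ satisfies $xy^T=0$ and $x^Ty=0$. So $\Sigma(M_r)$ consists of matrices of rank at most $r$ with isotropic row and column spaces. By Witt's theorem, such matrices of a given rank $k\leq m/2$ form one orbit of $O(m)\times O(p)$. This group preserves $D_q(M_r)$, so its identity component preserves each variety occurring in this cycle. Therefore
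\begin{equation}\label{crk}
D_q(M_r)=\sum_{1\leq k\leq m/2}c_{r,k}\,Z_k,\qquad\text{with } c_{r,k}=0\text{ for }k>r.
\end{equation}

For general $u$, let $\lambda_1,\dots,\lambda_m$ be the eigenvalues of $uu^T$, with spectral projectors $P_i$. By the Eckart--Young theorem \cite[Example 2.3]{DHOST}, the critical points on $C(M_r)$ are the distinct matrices $x_I=\sum_{i\in I}P_iu$ with $|I|=r$. We have $d\lambda_i=\operatorname{tr}(P_i\,d(uu^T))$, that is, $\nabla\lambda_i=2P_iu$. Hence
\begin{equation}\label{grad}
x_I=\tfrac12\,\nabla\sum_{i\in I}\lambda_i.
\end{equation}

Fix $k\leq m/2$ and let $e=(1,\sqrt{-1})^T$. Let $u_0$ be block diagonal, with $2\times2$ blocks $s_j\,\mathrm{Id}+ee^T$ for $j\leq k$, followed by $m-2k$ scalar blocks $s_j$, and padded by zero columns. We take the numbers $s_j^2$ distinct and nonzero. Near $u_0$, the eigenvalues of $uu^T$ are $k$ pairs $a_j\pm\sqrt{b_j}$ and $m-2k$ simple eigenvalues. The functions $a_j$, $b_j$ and the simple eigenvalues are holomorphic, and $b_j(u_0)=0$.

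Let $\Pi_j$ be the spectral projector of the $j$-th pair, which is also holomorphic. Then $\nabla b_j=2\Pi_j(uu^T-a_j)u$. At $u_0$, this matrix is $4s_j^2\,ee^T$ in the $j$-th block and zero elsewhere. So near $u_0$ the gradients $\nabla b_j$ are linearly independent, and $\sum_j\nabla b_j(u_0)$ has rank $k$.

Group the subsets $I$ according to two data: the set $J\subset\{1,\dots,k\}$ of pairs from which $I$ contains exactly one eigenvalue, and the remaining part $I'$ of $I$. Within a group,
\[\tfrac12\sum_{i\in I}\lambda_i=\psi+\tfrac12\sum_{j\in J}\pm\sqrt{b_j}\]
for one holomorphic function $\psi$, and all choices of signs occur. By \eqref{grad}, the corresponding part of $\cF$ over a neighborhood of $u_0$ is given by
\begin{equation}\label{local}
\xi=t\,\nabla\psi+\sum_{j\in J}\eta_j\nabla b_j,\qquad 16\,b_j\eta_j^2=t^2\quad(j\in J).
\end{equation}
Indeed, the first equation defines a closed embedding $(\eta,u,t)\mapsto(\xi,u,t)$. The other equations define a complete intersection which is smooth for $t\neq0$ and has no component in $\{t=0\}$. So it is reduced, and it is the closure of its part over $t\ne0$ and general $u$. Different groups have no common component, because the $x_I$ are distinct.

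At $t=0$ the equations become $b_j\eta_j^2=0$ for $j\in J$. Consider the manifold
\[\cN=\Big\{\Big(\sum_{j=1}^k\eta_j\nabla b_j(u),\,u\Big)\ \Big|\ b_1(u)=\dots=b_k(u)=0,\ \eta\in\cc^k\Big\}.\]
It is a component of the special fiber of \eqref{local} exactly when $J=\{1,\dots,k\}$, and then it has multiplicity one. In that case $I'$ is any set of $r-k$ simple eigenvalues. So $\cN$ has multiplicity $\binom{m-2k}{r-k}$ in $[\cF_0]$.

The manifold $\cN$ does not depend on $r$, and for $r=k$ it does occur in $\cF_0$. It contains points where $\xi$ has rank $k$. By \eqref{F0} and \eqref{crk}, it is therefore a local branch of $\Lambda_V$ for a component $V$ of $Z_k$. Hence $c_{r,k}=\binom{m-2k}{r-k}$ for every $r$. The formula for sections follows from Theorem \ref{main}(a).
\end{proof}

\section{Maximal defect of Segre--Veronese varieties}\label{sec:tensor}

In this section we write $\ED_q(X)$ as a combination of simpler critical point counts, with nonnegative coefficients that do not depend on $q$. Each count is at least one, because a positive proper function has a minimum.

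Let $P=\prod\pp^{n_i}$ and $\bn=(n_1,\dots,n_k)$. Put $g=q\circ\nu$ and $U=P\setminus\{g=0\}$. The form $g$ has degree $2d_i$ in $x_i$ and is positive at real points. For $0\leq\alpha\leq\bn$, choose general subspaces $K_i\subset W_i\subset\cc^{n_i+1}$ of dimensions $\alpha_i$ and $\alpha_i+1$. We may take them to be real. Set
\[A_\alpha=\prod_i\big(\pp(W_i)\setminus\pp(K_i)\big),\qquad\mu_\alpha=(-1)^{|\alpha|}\chi(U\cap A_\alpha).\]
Let $\ell_i$ be a real linear form on $W_i$ with kernel $K_i$. We identify $A_\alpha$ with $\prod\{x_i\in W_i\mid\ell_i(x_i)=1\}$, so that $g$ becomes a function on $A_\alpha$. For $k=1$, the $\mu_\alpha$ are the projective degrees of the gradient map, studied in \cite{DP,Al,Hu}.

Fix a log resolution $\widetilde P\to P$ which is an isomorphism over $U$, with boundary divisor $\Delta=\widetilde P\setminus U$. The next proof counts zeros of a logarithmic form, as in \cite{CHKS}.

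\begin{lemma}\label{crit}
The number of critical points of $g$ on $U\cap A_\alpha$, counted with multiplicity, is $\mu_\alpha$. Moreover, $\mu_\alpha\geq1$.
\end{lemma}

\begin{proof}
By Bertini's theorem, the preimage of $\prod\pp(W_i)$ in $\widetilde P$ is a smooth compactification of $U\cap A_\alpha$ with simple normal crossing boundary. The rational function $g/\prod\ell_i^{2d_i}$ has positive order along the boundary components in $\Delta$, and order $-2d_i$ along those over $\pp(K_i)$. So its logarithmic differential has a nonzero residue along each boundary component. As a section of the logarithmic cotangent bundle, it therefore has no zeros on the boundary. Its zero scheme is complete and lies in the affine variety $U\cap A_\alpha$, so it is finite. Its length is the top Chern number of this bundle, which is $\mu_\alpha$.

On the real points of $A_\alpha$ we have $g\geq c\prod\|x_i\|^{2d_i}$ with $c>0$, and each $\|x_i\|$ is bounded away from zero. So $g$ attains a positive minimum there, and this is a critical point in $U\cap A_\alpha$.
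\end{proof}

For $\beta\in\mathbb{Z}_{\geq0}^k$, let $e_\beta$ be the coefficient of $z^\beta$ in
\[\prod_{i=1}^k(d_1z_1+\dots+d_kz_k-z_i)^{\beta_i}.\]
Since all $d_i\geq1$, we have $e_\beta\geq0$.

\begin{proposition}\label{expand}
$\displaystyle\ED_q(X)=\sum_{0\leq\beta\leq\bn}e_\beta\cdot\mu_{\bn-\beta}$.
\end{proposition}

\begin{proof}
Let $h_i$ be the pullback to $\widetilde P$ of the hyperplane class of $\pp^{n_i}$. Let $\gamma=c(T_{\widetilde P}(-\log\Delta))$, so that $\chi(U)=\int\gamma$. By Bertini's theorem and adjunction, intersecting with a general member of a base point free system of class $h$ multiplies the integrand by $h/(1+h)$. Removing such a member multiplies it by $1/(1+h)$. Put $t_i=-h_i/(1+h_i)$. Then \eqref{eu-proj} and the definition of $\mu_\alpha$ give
\[\ED_q(X)=(-1)^{|\bn|}\int\frac{\gamma}{1+\sum d_ih_i},\qquad
\mu_{\bn-\beta}=(-1)^{|\bn|}\int\frac{\gamma\cdot t^\beta}{\prod(1+h_i)}.\]
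By MacMahon's master theorem, $\sum e_\beta t^\beta$ is the inverse of
\[\det\big(\delta_{ij}-t_i(d_j-\delta_{ij})\big)=\prod_i(1+t_i)\cdot\Big(1-\sum_i\frac{d_it_i}{1+t_i}\Big)=\frac{1+\sum d_ih_i}{\prod(1+h_i)}.\]
Since $t^\beta=0$ unless $\beta\leq\bn$, the result follows.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{tensor}]
Suppose that $g=\prod q_i(x_i)^{d_i}$ with $q_i$ positive definite. Each $q_i$ has a unique critical point on a real affine subspace, and it is nondegenerate. So all $\mu_\alpha$ equal $1$, and the ED degree is $\sum_{\beta\leq\bn}e_\beta$. This applies in particular to $q_F$. For any positive definite $q$, Lemma \ref{crit} and Proposition \ref{expand} now give
\begin{equation}\label{gap}
\ED_q(X)-\ED_{q_F}(X)=\sum_{0\leq\beta\leq\bn}e_\beta\,(\mu_{\bn-\beta}-1)\geq0.
\end{equation}
This proves the inequality, and also that the stated condition for equality is sufficient.
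\end{proof}

\begin{remark}
The identity $\ED_{q_F}(X)=\sum_{\beta\leq\bn}e_\beta$ is the formula of Friedland and Ottaviani \cite{FO}. Its connection with MacMahon's theorem was used in \cite{EZ}.
\end{remark}

The rest of this section deals with the case of equality. Let $\eps_i$ denote the unit vectors of $\mathbb{Z}^k$. The first lemma adapts the log-concavity argument of Huh \cite{Hu}.

\begin{lemma}\label{concave}
Suppose that $\mu_\alpha=1$ and $0<\alpha_i<n_i$. Then $\mu_{\alpha'}=1$ whenever $\alpha'$ differs from $\alpha$ only in the $i$-th entry.
\end{lemma}

\begin{proof}
Let $P^\vee$ be the product of the dual projective spaces. Let $\Gamma^\circ\subset P\times P^\vee$ be the graph over $U$ of the partial gradients $([\nabla_1g],\dots,[\nabla_kg])$, and let $\Gamma$ be its closure. Put $T=\prod\pp(W_j)\times\pp(K_j^\perp)$. By Euler's relation, $\Gamma^\circ\cap T$ is the critical scheme of $g$ on $U\cap A_\alpha$.

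The group $\prod GL_{n_j+1}$ has $2^k$ orbits on $P\times P^\vee$, determined by which of the pairings $y_j(x_j)$ vanish. The pairing is not identically zero on $W_j\times K_j^\perp$, so $T$ meets each orbit in codimension $|\bn|$. By Kleiman's transversality theorem, applied on each orbit, a general translate of $T$ misses $\Gamma\setminus\Gamma^\circ$. Hence $\mu_\alpha=\int_\Gamma h^{\bn-\alpha}(h')^{\alpha}$, where $h_j,h_j'$ are the hyperplane classes of $P$ and $P^\vee$.

The Khovanskii--Teissier inequality for nef classes \cite[Section 1.6]{La} now gives $\mu_\alpha^2\geq\mu_{\alpha-\eps_i}\,\mu_{\alpha+\eps_i}$. A log-concave sequence of positive integers with an interior term equal to $1$ is constant.
\end{proof}

Call two indices $i\neq j$ \emph{linked} if some irreducible factor of $g$ over $\cc$ involves both $x_i$ and $x_j$. We will use that a connected projective curve with $c$ components has Euler characteristic at most $1+c$.

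\begin{lemma}\label{pair}
The number $\mu_{\eps_i}+1$ is the degree in $x_i$ of the reduced equation of $\{g=0\}$. If $i$ and $j$ are linked, then $\mu_{\eps_i+\eps_j}\geq3$.
\end{lemma}

\begin{proof}
The first statement holds because $A_{\eps_i}$ is a general affine line. For the second, let $C$ be the reduced curve cut out by $g$ on the closure $\pp^1\times\pp^1$ of $A_{\eps_i+\eps_j}$, and let $(a,b)$ be its bidegree. Then $C$ is connected, and
\[\mu_{\eps_i+\eps_j}=1-\chi(C)+a+b\geq\sum(a'+b'-1),\]
where $(a',b')$ runs over the bidegrees of the components. Complex conjugation acts freely on $C$. So $\chi(C)$, $a$ and $b$ are even, and $\mu_{\eps_i+\eps_j}$ is odd.

Take an irreducible factor of $g$ involving $x_i$ and $x_j$. Its partial gradients in $x_i$ and in $x_j$ are nonzero at a general point of its zero set. Hence $C$ has a component with $a',b'\geq1$. If this component is real, then $a'$ and $b'$ are even. If not, its conjugate is a second such component. In both cases the sum is at least $2$.
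\end{proof}

\begin{proof}[Proof of the case of equality in Theorem \ref{tensor}]
Assume that equality holds. By \eqref{gap},
\begin{equation}\label{star}
\mu_{\bn-\beta}=1\quad\text{whenever }\beta\leq\bn\text{ and }e_\beta>0.
\end{equation}
In particular $\mu_\bn=1$. Note also that if $g$ is a product of forms in disjoint sets of the variables $x_i$, then $\mu_\alpha$ is the product of the corresponding numbers for the factors.

Suppose first that no two indices are linked. Then $g=\prod g_i(x_i)$ with $g_i$ positive. If $d_i=1$, then $g_i$ is a positive definite quadratic form. If $d_i\geq2$, we apply \eqref{star} to $\beta=(n_i-1)\eps_i$, for which $e_\beta=(d_i-1)^{n_i-1}$. This gives $\mu_{\eps_i}=1$. By Lemma \ref{pair}, $g_i$ is a power of a positive definite quadratic form, as required.

It remains to derive a contradiction from a linked pair $i,j$. Define $\beta_l=0$ if $l\in\{i,j\}$ and $n_l=1$, and $\beta_l=1$ otherwise. Then $\bn-\beta$ agrees with $\eps_i+\eps_j$ in the entries with $n_l=1$. Its other entries lie strictly between $0$ and $n_l$. If $e_\beta>0$, then \eqref{star} and repeated use of Lemma \ref{concave} give $\mu_{\eps_i+\eps_j}=1$, contrary to Lemma \ref{pair}. So $e_\beta=0$.

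The number $e_\beta$ is the permanent of a principal submatrix of $(d_b-\delta_{ab})_{a,b}$, whose off-diagonal entries are positive. Hence $\beta=\eps_l$ for some $l$ with $d_l=1$. After renumbering, two cases remain.

\smallskip
\emph{Case 1: $k=2$, $n_1=1$ and $d_2=1$.} Write $g=x_2^TG(x_1)x_2$ with $G$ symmetric, and set $\rho=\ell_2^TG^{-1}\ell_2$. This is a real rational function of $x_1$, homogeneous of degree $-2d_1$. Since $\ell_2$ is general, the poles of $\rho$ are exactly the zeros of $\det G$, and at these points $\ell_2$ is nonzero on $\ker G$.

Project $U\cap A_\bn$ to the first factor. The fiber is the complement of a quadric in $\cc^{n_2}$. At a pole of $\rho$ the quadric is a cone, and at a zero of $\rho$ it is a paraboloid. In both cases the fiber has Euler characteristic $0$. Elsewhere the quadric is isomorphic to $\{\sum z_a^2=1\}$, and the fiber has Euler characteristic $(-1)^{n_2}$. So $\rho$ has exactly $\mu_\bn+1=2$ distinct zeros and poles on $\pp^1$ in total.

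Now $\det G$ is nonconstant and has no real zeros. So $\rho$ has no zeros, and its poles are the roots of a positive definite quadratic form $q_1$ which does not depend on $\ell_2$. Thus $q_1^{d_1}\rho$ is constant for every general real $\ell_2$. Hence $q_1^{d_1}G^{-1}$ is a constant matrix, and the two indices are not linked.

\smallskip
\emph{Case 2: $k=3$, $\{i,j\}=\{1,2\}$ and $n_1=n_2=1$.} If the index $3$ is linked to neither $1$ nor $2$, then $\mu_{\eps_1+\eps_2}$ divides $\mu_\bn=1$, contrary to Lemma \ref{pair}. So it is linked to one of them. The argument above, applied to that pair, gives $n_3=1$.

By \eqref{star} we have $\mu_{\eps_l}=1$ for all $l$. So the reduced equation $g_0$ of $\{g=0\}$ has degree $(2,2,2)$. A real factor of $g_0$ has no real zeros, so it has even degree in each $x_l$. Thus each $x_l$ occurs in only one irreducible factor over $\mathbb{R}$, and the two links force $g_0$ to be irreducible over $\mathbb{R}$. Its complex factors then involve all three variables, so all pairs are linked. Decomposing $P$ into the cells $A_\alpha$, we get
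\begin{equation}\label{six}
\chi(U)=\sum_\alpha(-1)^{|\alpha|}\mu_\alpha\geq1-3+9-1=6.
\end{equation}

On the other hand, $g_0$ is a quadratic form in $x_3$ whose coefficients have no common factor. Its discriminant has bidegree $(4,4)$, and defines a connected real curve $B\subset\pp^1\times\pp^1$ without real points. The fibers of $U\to\pp^1\times\pp^1$ are $\cc^*$ off $B$. Over $B$ they are $\cc$, except for finitely many empty fibers. So $\chi(U)\leq\chi(B)$.

Let $c$ be the number of components of $B$. If $c\leq4$, then $\chi(B)\leq5$. If $c\geq5$, then $B$ contains lines of one of the rulings. They come in conjugate pairs, so their number $v$ is $2$ or $4$. Every other component meets all these $v$ disjoint lines, so
\[\chi(B)\leq2v+(c-v)(2-v).\]
For $v=2$ this bound is $4$. For $v=4$, the other components are lines of the other ruling, so $c-v\geq2$ and the bound is at most $4$. In all cases $\chi(U)\leq5$, which contradicts \eqref{six}.
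\end{proof}

\section{Examples}\label{sec:ex}

\begin{ex}[$4\times4$ matrices]
Let $m=p=4$. Theorem \ref{det} gives
\[D_q(M_1)=D_q(M_3)=Z_1,\qquad D_q(M_2)=2Z_1+Z_2.\]
The isotropic quadric in $\pp^3$ is $\pp^1\times\pp^1$. So $Z_1$ is the Segre variety $(\pp^1)^4$, and $Z_2$ consists of four copies of the Segre variety $\pp^1\times\pp^1\times\pp^3$. The Chern class formula \cite[Theorem 5.8]{DHOST} gives the first two rows of the following table, and Theorem \ref{det} gives the third.
\[
\begin{array}{l|rrrrrr}
s&0&1&2&3&4&5\\ \hline
\GED(Z_1\cap L_s)&280&256&192&96&24&0\\
\GED(Z_2\cap L_s)&784&784&736&576&304&80\\
\DED_q(M_2\cap L_s)&1344&1296&1120&768&352&80
\end{array}
\]
For $s\leq4$, the affine sections of $C(M_3)$ and $C(M_2)$ have generic ED degrees $284$ and $1350$, see \cite{OSS}. So for $s=1,2,3,4$ their unit ED degrees are $28,92,188,260$ and $54,230,582,998$, respectively. Both lists agree with the Gr\"obner basis computations in \cite[Section 2]{OSS}.
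\end{ex}

\begin{ex}[The circle]
Let $Y=\{x_1^2+x_2^2=1\}$ and $q=x_1^2+x_2^2$. In Theorem \ref{affine}, the $Y_i$ are the conic $\bar Y$ and the two circular points $P_\pm$ at infinity, all with $a_i=1$. A general circle meets $\bar Y$ transversally and contains $P_\pm$. So the cycle is $P_++P_-$, and $\DED_q(Y)=2$. Indeed, $\GED(Y)=4$ and $\ED_q(Y)=2$.
\end{ex}

\begin{ex}[Rank one tensors]
For the $d$-th Veronese embedding of $\pp^n$, Proposition \ref{expand} reads
\[\ED_q(X)=\sum_{i=0}^n(d-1)^{n-i}\mu_i.\]
Here $\mu_i=(2d-1)^i$ for general $q$, and $\mu_i=1$ for $q_F$. For $2\times2\times2$ tensors it reads
\[\ED_q(X)=\mu_{111}+\mu_{100}+\mu_{010}+\mu_{001}+2.\]
This equals $\mu_{111}+5$ for every positive definite $q$. A general $q$ has $\mu_{111}=29$ and ED degree $34$. The minimum value $6$ is attained exactly when $q(x_1\otimes x_2\otimes x_3)=q_1(x_1)q_2(x_2)q_3(x_3)$.
\end{ex}

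\end{document}
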